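\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bO}{\mathbf{O}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bpi}{\boldsymbol{\pi}}\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
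\newcommand{\tR}{\tilde{\bR}}\newcommand{\tC}{\tilde{\bC}}\newcommand{\tW}{\tilde{\bW}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}\newcommand{\reals}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Rates and Transient Times for Stochastic Push-Pull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
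\maketitle

\begin{abstract}
We study the Stochastic Push-Pull method for smooth nonconvex optimization with $n$ agents, under the network assumptions of You and Pu. For every admissible pair of weight matrices we prove the rate $\cO\big((nT)^{-1/2}+(\kappa/n)^{1/3}T^{-2/3}+H/T\big)$, apart from the cost of the first step. Here $\kappa$ and $H$ measure the energy and the gain of explicit filters determined by the network. Matching lower bounds show that the noise terms are optimal on each individual network, even when stationarity is measured only at the weighted average of the iterates. For every primitive doubly stochastic matrix, diagonalizable or not, the transient time of the agents' iterates is $\Theta(n\kappa^2)$. For every symmetric one, all three terms of the rate are necessary. For pairs of spanning trees the worst transient time is $\Theta(n^5)$. An example shows that the formula $n\kappa^2$ does not extend to all pairs of matrices.
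\end{abstract}

\section{Introduction}

A network of $n\ge2$ agents seeks a stationary point of the problem
\begin{equation}\label{eq:obj}
\min_{x\in\reals^p} f(x):=\frac1n\sum_{i=1}^n f_i(x).
\end{equation}
Agent $i$ observes noisy gradients of its own smooth, possibly nonconvex function $f_i$ and exchanges messages along the edges of a directed graph. No similarity between the $f_i$ is assumed.

With a central server, $T$ steps of stochastic gradient descent (SGD) bring the mean squared gradient down to order $1/\sqrt{nT}$. A decentralized method has \emph{linear speedup} if it eventually does the same. The number of iterations this takes is its \emph{transient time}. Among methods with linear speedup, the transient time is the main measure of what the network costs.

The Push-Pull/AB method \cite{pu2020push,xin2018} mixes the models with a row-stochastic matrix $\bR$ and the gradient trackers with a column-stochastic matrix $\bC$. You and Pu \cite[Theorem 4.1]{youpu} gave a nonconvex rate for its stochastic version (S-PP) that needs only a common root of the two graphs. Their leading term carries a network-dependent factor, and their higher-order terms come without lower bounds. In this paper we improve that theorem and show, network by network, how far it can be improved.

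\subsection{Related Works}

The leading term is now understood. Liang, Luo and Yuan \cite{liang} proved linear speedup of Push-Pull on every strongly connected digraph by a multi-step descent argument, and noted that exponential mixing is all their proof needs. Wang, He, Alghunaim and Yuan \cite{wang} found the leading term on periodic networks, including static ones, and matched it by a lower bound as $T\to\infty$. These results do not determine the transient time. For a Push-Pull method on two spanning trees, You and Pu \cite{youputree} bound that time by $\cO(n^7)$.

When $\bR=\bC=\bW$ is doubly stochastic, S-PP is a gradient tracking method. Write $\lambda=\norm{\bW-\one\one^\T/n}_2$. The transient time is known to be $\cO(n^3/(1-\lambda)^6)$ in general \cite{xin2021,youpu}, and $\cO(n^3/(1-\lambda)^2+n/(1-\lambda)^{8/3})$ for positive semidefinite $\bW$ \cite{alghunaim2022,youpu}; see also \cite{koloskova}. For decentralized SGD with symmetric weights, Takezawa, Koloskova and Stich \cite{takezawa} replaced the spectral gap in the noise term by an average over all eigenvalues. For the same method on strongly convex problems, a sharp transient time appears in \cite{pu2021sharp}.

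The closest work is that of Alghunaim, Cai and Sayed \cite{acs}, on gradient tracking for strongly convex problems. They compute the noise energy of each eigenmode and prove a full-spectrum upper bound for diagonalizable $\bW$, up to an eigenvector condition number. They also prove a lower bound for the average iterate on a particular symmetric family. Our constant $\kappa_2$ extends their modal energies to arbitrary pairs $(\bR,\bC)$, and our lower bounds hold on each given network.

Several of our tools are borrowed. The unrolling of the recursion follows \cite{youpu}. Small-gain arguments for gradient tracking appear in \cite{nedic2017}, and a noise-corrected auxiliary iterate is used in \cite{wang}. Piecewise quadratics that turn noise into bias come from lower bounds for local SGD \cite{woodworth,glasgow}.

\subsection{Main Contribution}

We use two error measures. The first, $\cE_1$, is that of \cite{youpu} and looks at the weighted average of the iterates. The second, $\cE_2$, also counts the agents' own iterates. For $r\in\{1,2\}$, the network enters through an energy $\kappa_r$, a gain $H_r$ and a start-up constant $S$.
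\begin{itemize}
\item For every admissible pair $(\bR,\bC)$ we prove an upper bound (Theorem \ref{thm:upper}) that allows every stepsize allowed in \cite{youpu}. It removes a network factor from each of the first two noise terms there, and removes the third noise term entirely.
\item For every admissible pair and both measures, the optimization term and both noise terms are attained up to absolute constants (Theorem \ref{thm:lower}). The transient time is $\cO(n(\kappa_r+H_r)^2+nS)$, and it is $\Theta(n\kappa_r^2)$ when $\kappa_r$ dominates the other constants.
\item For every primitive doubly stochastic $\bW$, the transient time for $\cE_2$ is $\Theta(n\kappa_2^2)$, with no further hypothesis (Theorem \ref{thm:ds}). For every symmetric $\bW$ we determine all three terms of the rate (Theorem \ref{thm:sym}). On vertex-transitive networks both results also hold for $\cE_1$.
\item For spanning trees the worst transient time is $\Theta(n^5)$ (Corollary \ref{co:tree}). Proposition \ref{pr:gap} shows that $H_2$ cannot be dropped for general pairs.
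\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Network & Bound in \cite{youpu} or \cite{youputree} & This paper\\
\midrule
Undirected ring & $\cO(n^7)$ & $\Theta(n^5)$\\
Two-dimensional torus & $\cO(n^5)$ & $\Theta(n^3\log^2n)$\\
Hypercube & $\cO(n^3\log^2n)$ & $\Theta(n^3)$\\
Directed ring & $\cO(n^{15})$ & $\Theta(n^9)$\\
Worst pair of spanning trees & $\cO(n^7)$ & $\Theta(n^5)$\\
\bottomrule
\end{tabular}
\caption{Transient times. The last column holds for both error measures. In the first four rows, $\bW$ is the lazy simple random walk.}\label{tab}
\end{table}

\subsection{Notation}

Models and gradients are row vectors. The matrices $\bX,\bY,\bG\in\reals^{n\times p}$ have rows $x_i,y_i,g_i$, and $\nabla F(\bX)$ has rows $\nabla f_i(x_i)$. The noise $\bTh^{(t)}=\bG^{(t)}-\nabla F(\bX^{(t)})$ has rows $\theta_i^{(t)}$, and $\bar g^{(t)},\bar\theta^{(t)}$ are averages over the agents. We write $e_i$ for the coordinate vectors of $\reals^n$, $\one_\Omega$ for the indicator of a set of agents, and $\bJ=\one\one^\T/n$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. A subscript, as in $\asymp_\alpha$, names the only parameter on which the constants may depend.

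A \emph{filter} is a matrix power series $\bM(w)=\sum_{t\ge0}\bM_tw^t$. It acts on a sequence $(\bZ^{(t)})_{t\ge1}$ by $(\bM*\bZ)^{(t)}=\sum_{s=0}^{t-1}\bM_s\bZ^{(t-s)}$. Fix the horizon $T$. For a random sequence of vectors $z$, and a random sequence of matrices $\bZ$ with rows $z_i$, put
\[
\tn{z}=\Big(\frac1T\sum_{t=1}^T\E\norm{z^{(t)}}^2\Big)^{1/2},\qquad
\tn{\bZ}_r=\Big(\frac1n\sum_{i=1}^n\tn{z_i}^r\Big)^{1/r}.
\]
Then $\tn{\bJ\bZ}_r\le\tn{\bZ}_1\le\tn{\bZ}_2$. Throughout, $r\in\{1,2\}$.

\subsection{Organization}

Section \ref{sec:setup} fixes the setting. Section \ref{sec:prelim} defines the network constants and states the main lemmas. The convergence theorems are in Section \ref{sec:results}, two examples in Section \ref{sec:examples}, and the remaining questions in Section \ref{sec:concl}. The longer proofs are in the appendix.

\section{Setup}\label{sec:setup}

\subsection{Assumptions}

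The following three assumptions are in force throughout.

\begin{assumption}[Weight Matrices]\label{a:graph}
The matrices $\bR,\bC$ are nonnegative, $\bR\one=\one$ and $\one^\T\bC=\one^\T$. There are probability vectors $\bpi_\bR,\bpi_\bC$ such that $\bR^t\to\one\bpi_\bR^\T$, $\bC^t\to\bpi_\bC\one^\T$ and $\pi:=\bpi_\bR^\T\bpi_\bC>0$.
\end{assumption}

This follows from the common-root and exponential-decay assumptions of \cite[Section 2.1]{youpu}. Strong connectivity and positive diagonals are not required. Let $\cF_t$ be generated by the samples drawn before iteration $t$.

\begin{assumption}\label{a:var}
Given $\cF_t$, the vectors $\theta_1^{(t)},\dots,\theta_n^{(t)}$ are independent, have mean zero, and have second moments at most $\sigma^2$, where $\sigma>0$.
\end{assumption}

\begin{assumption}\label{a:smooth}
Each $\nabla f_i$ is $L$-Lipschitz, and $f(x^{(0)})-\inf f\le\Delta$, where $L,\Delta>0$.
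\end{assumption}

We call $(\bR,\bC)$ \emph{transitive} if the permutation matrices that commute with both $\bR$ and $\bC$ act transitively on the agents. Circulant pairs are examples.

\subsection{Algorithm}

We analyze S-PP exactly as it is stated in \cite{youpu}. Starting from $\bX^{(0)}=\one x^{(0)}$ and $\bY^{(0)}=\bG^{(0)}$, with a constant stepsize $\gamma>0$, it iterates
\begin{equation}\label{eq:pp}
\bX^{(t+1)}=\bR\big(\bX^{(t)}-\gamma\bY^{(t)}\big),\qquad
\bY^{(t+1)}=\bC\big(\bY^{(t)}+\bG^{(t+1)}-\bG^{(t)}\big).
\end{equation}
Set
\[
\eta=n\pi\gamma,\qquad h=\eta L,\qquad \hat x^{(t)}=\bpi_\bR^\T\bX^{(t)},\qquad F_0=\tfrac1n\norm{\nabla F(\bX^{(0)})}_F^2 .
\]
The two error measures are
\[
\cE_1=\frac1{T+1}\sum_{t=0}^T\E\norm{\nabla f(\hat x^{(t)})}^2,\qquad
\cE_2=\cE_1+\frac1{n(T+1)}\sum_{t=0}^T\sum_{i=1}^n\E\norm{\nabla f(x_i^{(t)})}^2 .
\]

\begin{definition}[Worst-Case Error and Transient Time]
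Fix $(\bR,\bC)$. Let $\cE_r^*(T,\gamma)$ be the supremum of $\cE_r$ over all problems, in any dimension, that satisfy Assumptions \ref{a:var} and \ref{a:smooth} and have $F_0\le2L\Delta$. Let $\cE_r^*(T)=\inf_{\gamma>0}\cE_r^*(T,\gamma)$. For $L=\Delta=\sigma=1$ and a tolerance $\alpha\ge1$, the transient time $\cT_r(\alpha)$ is the least integer $T_0\ge1$ such that $\cE_r^*(T)\le\alpha/\sqrt{nT}$ for all $T\ge T_0$.
\end{definition}

The condition $F_0\le2L\Delta$ holds, for instance, if $f_i(x^{(0)})-\inf f_i\le\Delta$ for all $i$. Clearly $\cT_1\le\cT_2$.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Influence of the Directed Graphs}

The matrices $\tR=\bR-\one\bpi_\bR^\T$ and $\tC=\bC-\bpi_\bC\one^\T$ have spectral radius less than one. Put $\bR_\circ(w)=\tR(\bI-w\tR)^{-1}$ and $\bC_\circ(w)=\tC(\bI-w\tC)^{-1}$, and define the filters
\begin{gather*}
\bu=\frac{w}{n\pi}\bpi_\bR^\T\bC_\circ,\qquad \bU=\one\bu,\qquad
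\bV=\frac{w}{n\pi}\bR_\circ\bpi_\bC\one^\T,\qquad \bB=\frac{w}{n\pi}\bR_\circ\bC_\circ,\\
\bE=\bU+\bV+(1-w)\bB,\qquad \bK=\frac{w}{1-w}\bJ+\bE .
\end{gather*}
All of them vanish at $w=0$. The coefficients of $\bE$ decay exponentially, $\bpi_\bR^\T\bE=\bu$, and $\bV=\bV\bJ$. The next lemma says that, after its first step, S-PP is centralized SGD plus the filter $\bE$.

\begin{lemma}\label{l:rep}
We have $\bK(w)=\frac{w(1-w)}{n\pi}\bR(\bI-w\bR)^{-1}(\bI-w\bC)^{-1}\bC$. For $t\ge1$,
\begin{equation}\label{eq:rep}
\begin{aligned}
\bX^{(t)}&=\one x^{(0)}-\gamma\bR^t\bG^{(0)}-\eta(\bK*\bG)^{(t)}\\
&=\one\Big(\hat x^{(1)}-\eta\sum_{s=1}^{t-1}\bar g^{(s)}\Big)-\gamma\tR^t\bG^{(0)}-\eta(\bE*\bG)^{(t)}.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For the first claim, multiply out $\bR(\bI-w\bR)^{-1}=\frac{\one\bpi_\bR^\T}{1-w}+\bR_\circ$ and $(\bI-w\bC)^{-1}\bC=\frac{\bpi_\bC\one^\T}{1-w}+\bC_\circ$. Since $\bY^{(1)}=\bC\bG^{(1)}$, we have $\bY=\big((1-w)(\bI-w\bC)^{-1}\bC\big)*\bG$ for $t\ge1$. Substitute this into $\bX^{(t)}=\one x^{(0)}-\gamma\bR^t\bG^{(0)}-\gamma\sum_{s=1}^{t-1}\bR^{t-s}\bY^{(s)}$.
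\end{proof}

The \emph{energy} records how much noise $\bE$ lets through. For $1\le i\le n$ let
\begin{gather*}
\rho_0(t)^2=\sum_{s\le t}\norm{\bu_s}^2,\qquad \rho_i(t)^2=\sum_{s\le t}\norm{e_i^\T\bE_s}^2,\qquad
\bar\rho_r(t)=\Big(\frac1n\sum_{i=1}^n\rho_i(t)^r\Big)^{1/r},\\
\kappa_r(t)=1+n\rho_0(t)^2+n\bar\rho_r(t)^2,\qquad \kappa_r=\kappa_r(\infty).
\end{gather*}
Thus $\kappa_1\le\kappa_2$. For a transitive pair, $\rho_1(t)=\dots=\rho_n(t)$ and $\kappa_1=\kappa_2$. Let $t_r$ be the least $t\ge1$ with $\kappa_r(t)\ge\kappa_r/2$.

The \emph{gain} limits the stepsize. For an $n\times n$ filter $\bM$ put
\[
\Gamma_1(\bM)=\max_j\sum_i\max_{|w|=1}|\bM_{ij}(w)|,\qquad \Gamma_2(\bM)=\max_{|w|=1}\norm{\bM(w)}_2,
\]
and define
\[
H_r=\max\Big\{1,\ \Gamma_r(\bU),\ \Gamma_r(\bV),\ \Gamma_r\big((1-w)\bB\big),\ \Gamma_r(\bB)^{1/2}\Big\}.
\]
In particular $\Gamma_r(\bE)\le3H_r$. Finally, the first step of \eqref{eq:pp} uses gradients that have not been mixed by $\bC$. Its cost is measured by
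\[
S=\frac1{(n\pi)^2}\Big(n\norm{\bpi_\bR}^2+\sum_{t\ge1}\norm{\tR^t}_2^2\Big).
\]

Suppose now that $\bR=\bC=\bW$ is doubly stochastic. Assumption \ref{a:graph} then says that $\bW$ is primitive. With $\tW=\bW-\bJ$ we have $n\pi=1$, $\bU=\bV=0$, and
\begin{equation}\label{eq:kappa}
\kappa_2=1+\sum_{t\ge1}\norm{t\tW^{t+1}-(t-1)\tW^t}_F^2 .
\end{equation}
In this case the energy controls all the other constants.

\begin{lemma}\label{l:ds}
Let $\bR=\bC=\bW$ be doubly stochastic, and let $\tau$ be the least $t\ge1$ with $\norm{\tW^t}_2\le1/2$.
\begin{enumerate}
\item[(i)] $\tau\lesssim\kappa_2$, $H_2\lesssim\sqrt{\tau\kappa_2}$, $S\lesssim\tau$ and $t_2\lesssim\tau$.
\item[(ii)] If $\tau\ge3$, some unit vector $v\perp\one$ satisfies $\norm{v-\bW v}\lesssim\sqrt{\kappa_2/\tau^3}$.
\item[(iii)] If $\bW$ is normal with eigenvalues $1,\lambda_2,\dots,\lambda_n$, then
$\displaystyle\kappa_2=1+\sum_{i=2}^n\frac{2|\lambda_i|^4\,|1-\lambda_i|^2}{(1-|\lambda_i|^2)^3}$.
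\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{pf:ds}.
\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}\label{l:filter}
If an $n\times n$ filter $\bM$ has summable coefficients, then $\tn{\bM*\bZ}_r\le\Gamma_r(\bM)\tn{\bZ}_r$. If $a$ is a filter of row vectors, then $\E\norm{(a*\bTh)^{(t)}}^2\le\sigma^2\sum_{s<t}\norm{a_s}^2$.
\end{lemma}
\begin{proof}
Setting $\bZ^{(t)}=0$ for $t>T$ changes neither side of the first claim. For $r=2$ the claim then follows from Parseval's identity. For $r=1$, the same identity gives $\tn{(\bM*\bZ)_i}\le\sum_j\max_{|w|=1}|\bM_{ij}(w)|\,\tn{z_j}$, and we sum over $i$. The second claim holds because the $\theta_i^{(s)}$ are pairwise orthogonal in $L^2$.
\end{proof}

We use Lemma \ref{l:filter} without further mention. The next lemma turns a slow mode into an almost closed set of agents.

\begin{lemma}\label{l:set}
Let $\bW$ be doubly stochastic, and suppose that $\norm{v-\bW v}\le\epsilon$ for a unit vector $v\perp\one$. Let $\nu\in(0,1)$ and suppose that $\delta:=100\epsilon/\nu^4\in(0,1)$. Put $\bQ=\delta^2\bW^2(\bI-(1-\delta)\bW)^{-2}$. Then there is a set $\Omega$ with $1\le|\Omega|\le n/2$ and
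\[
\norm{\bQ\one_\Omega-\one_\Omega}\le\nu\norm{\one_\Omega}.
\]
If $\bW$ is transitive, we may also require $|\Omega|\ge n/5$.
\end{lemma}
\begin{proof}
See Appendix \ref{pf:set}.
\end{proof}

\subsection{Convergence Analysis}

The increments of $\hat x$ contain the filtered noise $\bu*\bTh$, which is the source of the network factor in the leading term of \cite{youpu}. Removing all of $\bu*\bG$ from $\hat x$ would shift it by an amount proportional to the local gradients, and these need not be small. We therefore keep a running average $\bPhi$ of the local gradients inside the filter and remove the rest. Let $\beta=1/H_r$ and $\bPhi^{(1)}=0$, and for $t\ge1$ define
\begin{equation}\label{eq:z}
\begin{gathered}
z^{(t)}=\hat x^{(1)}-\eta\sum_{s=1}^{t-1}\bar g^{(s)}-\eta(\bu*\bPhi)^{(t)},\\
\bPsi^{(t)}=\nabla F(\one z^{(t)})-\bPhi^{(t)},\qquad \bPhi^{(t+1)}=\bPhi^{(t)}+\beta\bPsi^{(t)} .
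\end{gathered}
\end{equation}
The quantities $z^{(t)},\bPhi^{(t)},\bPsi^{(t)}$ are $\cF_t$-measurable. All iterates are square integrable, since gradients grow at most linearly. Put $\varsigma=h^2S(F_0+\sigma^2)$ and
\begin{gather*}
A_0=h\sigma\sqrt{\frac{\kappa_r}{n}}+h\sigma\sqrt{\frac{H_r}{n}}+\sqrt{\frac{\varsigma}{T}}+\sqrt{\frac{2H_r(F_0+\varsigma)}{T}},\\
A_1=\tn{\nabla f(z)},\qquad A_2=L\tn{\bX-\one z}_r,\qquad A_3=\tn{\bPsi}_r .
\end{gather*}

\begin{lemma}\label{l:dev}
If $h\le1/(8H_r)$, then $z^{(t+1)}=z^{(t)}-\eta\big(\nabla f(z^{(t)})+b^{(t)}+\bar\theta^{(t)}\big)$, where $b^{(t)}$ is $\cF_t$-measurable and
\[
\tn{b}\le A_2+A_3\le2A_0+\tfrac12A_1 .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{pf:dev}.
\end{proof}

The next two lemmas go in the opposite direction. Both use one-dimensional convex problems with identical $f_i$.

\begin{lemma}\label{l:slow}
If $T\ge\max\{nS,H_r\}$, then $\cE_1^*(T,\gamma)\gtrsim L\Delta\min\{1,1/(hT)\}$ for every $\gamma>0$.
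\end{lemma}
\begin{proof}
See Appendix \ref{pf:slow}.
\end{proof}

\begin{lemma}\label{l:floor}
There is an absolute constant $c_0\in(0,1/8)$ with the following property. If $T\ge\max\{3t_r,nS\}$ and $1/T\le\bar h\le\min\{h,c_0/H_r\}$, then
\[
\cE_r^*(T,\gamma)\gtrsim\frac{\bar h\sigma^2}{n}+\frac{\bar h^2\kappa_r\sigma^2}{n}.
\]
For a transitive pair, the statement for $r=2$ also holds with $\cE_1^*$ on the left.
\end{lemma}
\begin{proof}
See Appendix \ref{pf:floor}.
\end{proof}

\section{Convergence Results}\label{sec:results}

Define
\[
\cB_r=\Big(\frac{L\Delta\sigma^2}{nT}\Big)^{1/2}+\Big(\frac{\kappa_r}{n}\Big)^{1/3}\Big(\frac{L\Delta\sigma}{T}\Big)^{2/3},\qquad
h_*=\min\Big\{\Big(\frac{nL\Delta}{\sigma^2T}\Big)^{1/2},\Big(\frac{nL\Delta}{\kappa_r\sigma^2T}\Big)^{1/3}\Big\}.
\]
Direct substitution gives
\begin{equation}\label{eq:tune}
\frac{\cB_r}{2}\le\frac{L\Delta}{h_*T}=\max\Big\{\frac{h_*\sigma^2}{n},\frac{h_*^2\kappa_r\sigma^2}{n}\Big\}\le\cB_r .
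\end{equation}

\begin{theorem}\label{thm:upper}
Let Assumptions \ref{a:graph}--\ref{a:smooth} hold. For every $T\ge1$ and every stepsize with $h=n\pi\gamma L\le1/(8H_r)$,
\begin{equation}\label{eq:upper}
\cE_r\lesssim\frac{L\Delta}{hT}+\frac{h\sigma^2}{n}+\frac{h^2\kappa_r\sigma^2}{n}+\frac{H_rF_0+hS(F_0+\sigma^2)}{T}.
\end{equation}
In particular, for $T\ge nS$ and $h=\min\{h_*,1/(8H_r)\}$,
\begin{equation}\label{eq:tuned}
\cE_r\lesssim\Big(\frac{L\Delta\sigma^2}{nT}\Big)^{1/2}+\Big(\frac{\kappa_r}{n}\Big)^{1/3}\Big(\frac{L\Delta\sigma}{T}\Big)^{2/3}+\frac{H_rL\Delta+(H_r+S)F_0}{T}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{pf:upper}.
\end{proof}

\begin{remark}
We compare \eqref{eq:upper} with \cite[Lemma 3.12]{youpu}, from which the main theorem there is derived, using the constants $N_j,P_j,Q$ of that paper. Bounding each gain by the sum of the norms of the coefficients gives
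\[
H_2\le\frac{\max\{n\pi,\sqrt nN_1,\sqrt nN_3,N_8,\sqrt{n\pi N_5}\}}{n\pi}\le\frac{\sqrt{\max\{P_1,P_2\}}}{n\pi}.
\]
So every stepsize allowed there is allowed here. Such stepsizes also satisfy $\gamma LN_1^2\le\pi$, and $\kappa_2\lesssim1+n(N_1^2+N_4+N_7)/(n\pi)^2$. Our two noise terms are therefore at most a constant times
\[
h\sigma^2/n+\gamma^2L^2\sigma^2\max\{N_4,N_7\}.
\]
In \cite{youpu} these are multiplied by $Q/(n\pi^2)\ge1/10$ and by $\sqrt{\max\{P_2,P_3\}}/(n\pi)\ge1$, respectively, and there is a further term in $\gamma^4$. We make no claim about which initialization term is smaller.
\end{remark}

Put $T_r=\max\{3t_r,nS,H_r/c_0\}$, with $c_0$ from Lemma \ref{l:floor}.

\begin{theorem}\label{thm:lower}
Let $(\bR,\bC)$ satisfy Assumption \ref{a:graph}, and let $T\ge T_r$.
\begin{enumerate}
\item[(i)] If $1/T\le h\le1/(8H_r)$, then $\displaystyle\cE_r^*(T,\gamma)\gtrsim\frac{L\Delta}{hT}+\frac{h\sigma^2}{n}+\frac{h^2\kappa_r\sigma^2}{n}$.
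\item[(ii)] If $H_rL\Delta/T\le\cB_r\le L\Delta$, then $\cE_r^*(T)\gtrsim\cB_r$. If also $SL\Delta/T\le\cB_r$, then $\cE_r^*(T)\asymp\cB_r$.
\end{enumerate}
For a transitive pair, the statements for $r=2$ also hold with $\cE_1^*$ in place of $\cE_2^*$.
\end{theorem}
\begin{proof}
For (i), combine Lemma \ref{l:slow} with Lemma \ref{l:floor} at $\bar h=\min\{h,c_0/H_r\}\ge\max\{1/T,c_0h\}$. For (ii), the hypothesis and \eqref{eq:tune} give $1/T\le h_*\le2/H_r$. If $h\le h_*$, apply Lemma \ref{l:slow}. If $h>h_*$, apply Lemma \ref{l:floor} at $\bar h=\min\{h_*,c_0/H_r\}\ge\max\{1/T,c_0h_*/2\}$. In both cases \eqref{eq:tune} gives $\cE_r^*(T,\gamma)\gtrsim\cB_r$. The matching upper bound is \eqref{eq:tuned}.
\end{proof}

Part (ii) covers all constant stepsizes, including those too large for Theorem \ref{thm:upper}.

\subsection{The Transient Time}

\begin{corollary}\label{co:tr}
There is an absolute constant $\alpha_0$ such that, for every $\alpha\ge\alpha_0$ and every admissible pair,
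\[
\cT_r(\alpha)\le\lceil n(\kappa_r+H_r)^2+nS\rceil .
\]
Moreover, there is a constant $C_\alpha$ such that $\cT_r(\alpha)\asymp_\alpha n\kappa_r^2$ whenever $\kappa_r\ge C_\alpha\max\{H_r,\sqrt{T_r/n}\}$. For a transitive pair, this condition with $r=2$ also gives $\cT_1(\alpha)\asymp_\alpha n\kappa_2^2$.
\end{corollary}
\begin{proof}
If $T\ge n(\kappa_r+H_r)^2+nS$, take $h=\frac18\sqrt{n/T}$. Every term of \eqref{eq:upper} is then $\lesssim(nT)^{-1/2}$. For the lower bound, take $T=\lceil n\kappa_r^2/C_\alpha\rceil\ge C_\alpha\max\{nH_r^2,T_r\}$. Then
\[
\cB_r=(nT)^{-1/2}\big(1+(n\kappa_r^2/T)^{1/6}\big)\asymp C_\alpha^{1/6}(nT)^{-1/2}.
\]
For large $C_\alpha$ we have $H_r/T\le\cB_r\le1$, and Theorem \ref{thm:lower}(ii) gives an error larger than $\alpha/\sqrt{nT}$.
\end{proof}

For a single doubly stochastic matrix, the condition on $\kappa_2$ can be removed.

\begin{theorem}\label{thm:ds}
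Let $\bR=\bC=\bW$ be any primitive doubly stochastic matrix, and let $\alpha\ge\alpha_0$. Then
\[
\cT_2(\alpha)\asymp_\alpha n\Big(1+\sum_{t\ge1}\norm{t\tW^{t+1}-(t-1)\tW^t}_F^2\Big)^2 .
\]
If $\bW$ is transitive, the same holds for $\cT_1(\alpha)$.
\end{theorem}
\begin{proof}
See Appendix \ref{pf:thmds}.
\end{proof}

For symmetric matrices the term of order $1/T$ can be determined as well.

\begin{theorem}\label{thm:sym}
Let $\bR=\bC=\bW$ be symmetric and doubly stochastic, with eigenvalues $1>\lambda_2\ge\dots\ge\lambda_n>-1$. Then
\[
\kappa_2=1+\sum_{i=2}^n\frac{2\lambda_i^4}{(1-\lambda_i)(1+\lambda_i)^3}.
\]
Put $\chi=(1-\lambda_2)^{-1}+(1+\lambda_n)^{-2}$. There is $T_\bW$, depending only on $\bW$, such that for all $T\ge T_\bW$ and all $L,\Delta,\sigma$ with $\cB_2\le L\Delta$,
\[
\cE_2^*(T)\asymp\Big(\frac{L\Delta\sigma^2}{nT}\Big)^{1/2}+\Big(\frac{\kappa_2}{n}\Big)^{1/3}\Big(\frac{L\Delta\sigma}{T}\Big)^{2/3}+\frac{\chi L\Delta}{T}.
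\]
If $\bW$ is transitive, the same holds for $\cE_1^*(T)$.
\end{theorem}
\begin{proof}
See Appendix \ref{pf:sym}.
\end{proof}

\begin{remark}
For positive semidefinite $\bW$ we get $\kappa_2\asymp1+\sum_{i\ge2}\lambda_i^4/(1-\lambda_i)$. This has order $n^2$, $n\log n$ and $n$ for the lazy ring, torus and hypercube. For the lazy directed ring the eigenvalues are $(1+\zeta)/2$ with $\zeta^n=1$, so Lemma \ref{l:ds}(iii) gives $\kappa_2=1+2\sum_{\zeta\ne1}|1+\zeta|^4/|1-\zeta|^4\asymp n^4$. This proves the first four rows of Table \ref{tab}. The first three orders agree with the upper bounds of \cite{takezawa} for decentralized SGD on identical data. Here they hold for heterogeneous data and are exact.
\end{remark}

\begin{remark}
For $n=2$ and $\lambda_2=-1+c$ with $c$ small, Theorem \ref{thm:ds} gives $\cT_1\asymp_\alpha c^{-6}$, in line with the cubic noise amplification found in \cite{acs}. The symmetric case of \cite[Corollary 4.1]{youpu} would give $\cO(c^{-4})$, so it needs correction near the eigenvalue $-1$. Its proof uses $(1-\sqrt x)^{-2}\le(1-x)^{-1}$, which fails on $(0,1)$. The positive semidefinite case there does not use this step.
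\end{remark}

\begin{remark}
In \cite{youpu} each $f_i$ is bounded below, whereas our proofs of Theorems \ref{thm:ds} and \ref{thm:sym} use indefinite quadratics started at $0$. This affects only constants. Adding $L(\norm{x}-\varrho)_+^2$ to an $L$-smooth quadratic makes it $3L$-smooth and bounded below, and increases neither $F_0$ nor the initial gap. As $\varrho\to\infty$, each sample path up to time $T$ is eventually unchanged, so the lower bounds carry over by Fatou's lemma.
\end{remark}

\section{Examples}\label{sec:examples}

Take two spanning trees with root $1$ and depth at most $d$. Let $p_\bR,p_\bC$ be their parent maps, with $p_\bR(1)=p_\bC(1)=1$. As in \cite{youputree}, let row $i$ of $\bR$ be $e_{p_\bR(i)}^\T$ and let column $j$ of $\bC$ be $e_{p_\bC(j)}$. On the directed ring, $p_\bR(i)=i-1$ and $p_\bC(j)=j+1$ (modulo $n$) for $i,j\ge2$.

\begin{corollary}\label{co:tree}
Let $\alpha\ge\alpha_0$.
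\begin{enumerate}
\item[(i)] Every such pair has $\cT_r(\alpha)\lesssim nd^4\le n^5$.
\item[(ii)] The trees of the directed ring have $\cT_r(\alpha)\asymp_\alpha n^5$ for all large $n$.
\item[(iii)] If the two trees coincide and $T\ge3d$, the stepsize of Theorem \ref{thm:upper} gives
\[
\cE_2\lesssim\sqrt{\frac{L\Delta\sigma^2}{nT}}+\frac{d(L\Delta+F_0)}{T}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{pf:tree}.
\end{proof}

On an undirected graph, a breadth-first tree has depth at most the diameter. For $F_0\lesssim L\Delta$, part (iii) then has the order of the worst-case lower bound of Lu and De Sa \cite{lu}, with no logarithmic factor.

Theorem \ref{thm:ds} suggests that $\cT_2\asymp n\kappa_2^2$ might hold for all pairs. This is false even for two commuting symmetric matrices.

\begin{proposition}\label{pr:gap}
Let $n$ be even, let $v\perp\one$ have entries $\pm1/\sqrt n$, and put
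\[
\bR=\bJ-n^{-1}vv^\T,\qquad \bC=\bJ-(1-n^{-2})vv^\T .
\]
Then $\kappa_2\asymp1$, $S\asymp1$ and $H_2\asymp n$. For $\alpha\ge\alpha_0$ and all large $n$, $\cT_2(\alpha)\asymp_\alpha nH_2^2\asymp n^3$.
\end{proposition}
\begin{proof}
See Appendix \ref{pf:gap}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have determined the noise terms of S-PP on every admissible network, its transient time for every primitive doubly stochastic matrix, and its full rate for every symmetric one. The last two results concern $\cE_2$, and they extend to $\cE_1$ under transitivity.

We have not found a formula for the transient time of every pair $(\bR,\bC)$. Outside the classes above, our lower bound needs $\kappa_r$ to dominate as in Corollary \ref{co:tr}. Proposition \ref{pr:gap} shows that a quantity like $H_2$ must appear in any general formula, but we do not claim that $1/H_r$ is the exact stability threshold of each pair. All our lower bounds concern constant stepsizes.

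\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{l:ds}}\label{pf:ds}

Write $\kappa=\kappa_2$, $a_t=\norm{\tW^t}_F$ and $b_t=\norm{\tW^t(\bI-\tW)}_F$. Since $\norm{\tW}_2\le1$, both sequences are nonincreasing, and they shrink by at least half every $\tau$ steps. From $\bE_t=\tW^t-t\tW^t(\bI-\tW)$ we get
\[
\tW^{2t}=2\tW^t\bE_t-\bE_{2t}.
\]
Hence $\sum_{t\ge1}a_{2t}^2\le9\kappa$. By monotonicity and $tb_t\le a_t+\norm{\bE_t}_F$,
\[
\sum_{t\ge2}a_t^2\le18\kappa,\qquad \sum_{t\ge2}t^2b_t^2\le38\kappa .
\]
As $a_t>1/2$ for $t<\tau$, this gives $\tau\lesssim\kappa$. It also gives $a_s^2\lesssim\kappa/s$ and $b_s^2\lesssim\kappa/s^3$ for $s\ge2$. Taking $s=2\tau$, we obtain
\[
\norm{\bE_t}_F\le a_t+tb_t\lesssim\sqrt{\kappa/\tau}\,(t/\tau)\,2^{-t/\tau}\qquad(t\ge2\tau).
\]
So $\sum_{t>C\tau}\norm{\bE_t}_F^2\le\kappa/2$ for an absolute constant $C$, which means $t_2\lesssim\tau$. Using Cauchy--Schwarz for $t<2\tau$, we also get $\Gamma_2(\bE)\le\sum_t\norm{\bE_t}_F\lesssim\sqrt{\tau\kappa}$. Finally, $\sum_{t\ge1}\norm{\tW^t}_2\le2\tau$ gives $\Gamma_2(\bB)\le4\tau^2\lesssim\tau\kappa$ and $S\le1+2\tau$. This proves (i).

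For (ii), take a unit vector $y$ with $\norm{\tW^{\tau-1}y}>1/2$, and let $v$ be $\tW^{\tau-1}y$ normalized. Then $v\perp\one$ and $\norm{v-\bW v}\le2b_{\tau-1}$.

For (iii), an eigenvalue $\lambda$ contributes $|\lambda|^4\sum_{k\ge0}|c_k-c_{k-1}|^2$ to \eqref{eq:kappa}, where $c_k=(k+1)\lambda^k$ and $c_{-1}=0$. Expand the square and use
\[
\sum_{k\ge0}|c_k|^2=\frac{1+|\lambda|^2}{(1-|\lambda|^2)^3},\qquad \sum_{k\ge0}c_{k+1}\overline{c_k}=\frac{2\lambda}{(1-|\lambda|^2)^3}.
\]

\subsection{Proof of Lemma \ref{l:set}}\label{pf:set}

The matrix $\bP=\delta\bW(\bI-(1-\delta)\bW)^{-1}$ is doubly stochastic, and $\bI-\bP=(\bI-(1-\delta)\bW)^{-1}(\bI-\bW)$. Thus $\norm{v-\bP v}\le\epsilon/\delta$, and $\bQ=\bP^2$ satisfies $v^\T\bQ v\ge1-2\epsilon/\delta$. Put $\partial\Omega=\sum_{i\in\Omega,j\notin\Omega}\bQ_{ij}$. By double stochasticity this sum is the same for $\bQ^\T$, and
\[
\norm{\bQ\one_\Omega-\one_\Omega}^2\le\norm{\bQ\one_\Omega-\one_\Omega}_1=2\,\partial\Omega .
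\]
We use Cheeger's inequality \cite[Chapter 13]{levin}: if a symmetric stochastic matrix $\bM$ has second largest eigenvalue at least $1-\vartheta$, then some $\Omega$ with $1\le|\Omega|\le n/2$ has $\sum_{i\in\Omega,j\notin\Omega}\bM_{ij}\le\sqrt{2\vartheta}\,|\Omega|$. For $\bM=(\bQ+\bQ^\T)/2$ it gives $\partial\Omega\le2\sqrt{\epsilon/\delta}\,|\Omega|=\nu^2|\Omega|/5$. This proves the first claim.

Now let $\bW$ be transitive, and put $k=\lfloor n/(2|\Omega|)\rfloor\ge n/(4|\Omega|)$. The union of the images of $\Omega$ under $k$ independent uniformly random symmetries has expected size at least $(1-e^{-1/4})n>n/5$. So some such union $\Omega'$ has $n/5\le|\Omega'|\le n/2$. The symmetries commute with $\bQ$ and $\partial$ is subadditive. Hence $\partial\Omega'\le k\,\partial\Omega\le\nu^2n/10\le\nu^2|\Omega'|/2$, as required.

\subsection{Proof of Lemma \ref{l:dev}}\label{pf:dev}

Write $H=H_r$ and $\bD^{(t)}=\nabla F(\bX^{(t)})-\nabla F(\one z^{(t)})$. Then
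\begin{equation}\label{eq:split}
\bG=\bTh+\bD+\bPsi+\bPhi,\qquad \tn{\bD}_r\le A_2,\qquad (1-w)*\bPhi=(\beta w)*\bPsi .
\end{equation}
Since $\E\norm{\bG^{(0)}}_F^2\le n(F_0+\sigma^2)$, the definition of $S$ gives
\begin{equation}\label{eq:start}
L^2\,\E\norm{\hat x^{(1)}-x^{(0)}}^2\le\varsigma,\qquad L^2\tn{(\gamma\tR^t\bG^{(0)})_t}_2^2\le\varsigma/T .
\end{equation}

\textbf{Step 1}: Taking differences in \eqref{eq:z} and using \eqref{eq:split} gives the recursion for $z$, with
\[
b^{(t)}=\tfrac1n\one^\T\bD^{(t)}+\beta(\bu*\bPsi)^{(t)}.
\]
As $\beta\Gamma_r(\bU)\le1$, we have $\tn{b}\le A_2+A_3$.

\textbf{Step 2}: By \eqref{eq:rep} and \eqref{eq:z}, $\bX^{(t)}-\one z^{(t)}=-\gamma\tR^t\bG^{(0)}-\eta(\bE*\bG-\bU*\bPhi)^{(t)}$. Because $\bV=\bV\bJ$, we have $\bV*(\bPhi+\bPsi)=\bV*(\one\nabla f(z))$. With \eqref{eq:split} this yields
\[
\bE*\bG-\bU*\bPhi=\bE*(\bTh+\bD)+\big(\bU+(1-w)\bB+\beta w\bB\big)*\bPsi+\bV*(\one\nabla f(z)).
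\]
The filter acting on $\bPsi$ has gain at most $3H$, and $\tn{\bE*\bTh}_r\le\sigma\sqrt{\kappa_r/n}$. Since $hH\le1/8$,
\begin{equation}\label{eq:A2}
A_2\le\sqrt{\varsigma/T}+h\sigma\sqrt{\kappa_r/n}+\tfrac18(A_1+3A_2+3A_3).
\end{equation}

\textbf{Step 3}: Set $z^{(t)}=z^{(1)}$ for $t\le1$. Unrolling $\bPhi$ gives
\[
\bPsi^{(t)}=\sum_{s\ge1}\beta(1-\beta)^{s-1}\big[\nabla F(\one z^{(t)})-\nabla F(\one z^{(t-s)})\big]+(1-\beta)^{t-1}\nabla F(\one z^{(1)}).
\]
By Step 1, $\tn{(z^{(t)}-z^{(t-s)})_t}\le\eta s(A_1+A_2+A_3)+\eta\sigma\sqrt{s/n}$. Under the geometric weights, $s$ has mean $H$ and $\sqrt s$ has mean at most $\sqrt H$. Also $\sum_{t\ge1}(1-\beta)^{2(t-1)}\le H$, and $\frac1n\E\norm{\nabla F(\one z^{(1)})}_F^2\le2(F_0+\varsigma)$ by \eqref{eq:start}. Therefore
\begin{equation}\label{eq:A3}
A_3\le\tfrac18(A_1+A_2+A_3)+h\sigma\sqrt{H/n}+\sqrt{2H(F_0+\varsigma)/T}.
\end{equation}
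Adding \eqref{eq:A2} and \eqref{eq:A3} gives $A_2+A_3\le A_0+\frac14A_1+\frac12(A_2+A_3)$, which is the claim.

\subsection{Proof of Lemma \ref{l:slow}}\label{pf:slow}

Take exact gradients of $f_i(x)=\mu x^2/2$, with $\mu=\min\{L,1/(16\eta T)\}$ and $x^{(0)}=\sqrt{2\Delta/\mu}$. Then $F_0=2\mu\Delta\le2L\Delta$. Since $S\ge(n\pi)^{-2}$, we have $T\ge\max\{1,S\}\ge1/(n\pi)$. Hence $\gamma\mu\le1/16$, and $y:=(1-\gamma\mu)x^{(0)}\ge\frac{15}{16}x^{(0)}$.

By \eqref{eq:rep}, $\bX=\one y-\eta\mu\,\bK*\bX$. On the horizon $T$ the filter $\frac{w}{1-w}\bJ$ has gain at most $T$, so $\tn{\bK*\bX}_r\le4T\tn{\bX}_r$. It follows that $\tn{\bX}_r\le\frac43y$. Multiplying the identity by $\bpi_\bR^\T$ gives
\[
\tn{\hat x-y}\le\eta\mu(T+H_r)\tn{\bX}_r\le y/6 .
\]
Thus $\tn{\hat x}\ge x^{(0)}/2$, and $\cE_1\ge\frac12\mu^2\tn{\hat x}^2\ge\mu\Delta/4$.

\subsection{Proof of Lemma \ref{l:floor}}\label{pf:floor}

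Let $c_0=\delta^2$, where $\delta\in(0,1/3)$ is an absolute constant fixed at the end. Implicit constants in this proof do not depend on $\delta$. Let
\[
\varphi(x)=\tfrac34x+\tfrac14|x|,\qquad \ell=\bar h/\eta\le L .
\]
Take $p=1$, $x^{(0)}=0$, $f_i'=\ell\varphi$ for all $i$, and independent $N(0,\sigma^2)$ noise. The starting point is a minimizer and $F_0=0$. The function $\varphi$ is $1$-Lipschitz and positively homogeneous, with $|x|/2\le|\varphi(x)|\le|x|$.

Replace $\bX$ by $\ell\bX/\sigma$, and write $h$ for $\bar h$. Then \eqref{eq:rep} holds with $\eta=h$, $\bG=\varphi(\bX)+\bTh$ and standard normal noise. Moreover $hH_r\le\delta^2$ and $hT\ge1$. Let $Q=\tn{\hat x}$ when the measure is $\cE_1$, and $Q=\tn{\hat x}+\tn{\bX}_2$ when it is $\cE_2$. The error is $\gtrsim\sigma^2Q^2$.

In this proof let $z^{(t)}=\hat x^{(1)}-h\sum_{s=1}^{t-1}\bar g^{(s)}$, and put
\[
a=\sqrt{h/n},\qquad \Lambda=\tn{z}+a+h\sqrt{\kappa_r/n}.
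\]
It suffices to prove $\Lambda\lesssim Q$. By \eqref{eq:rep},
\begin{equation}\label{eq:dec}
\bX=\one z+\bXi+\bO,\qquad \hat x=z+\xi+o,
\end{equation}
where $\bXi=-h\bE*\bTh$ and $\xi=-h\bu*\bTh$ are centered Gaussian, and
\[
\bO^{(t)}=-h(\bE*\varphi(\bX))^{(t)}-\tfrac{h}{n\pi}\tR^t\bTh^{(0)},\qquad o=-h\bu*\varphi(\bX).
\]
Since $T\ge nS$, the last term of $\bO$ has norm at most $h\sqrt{S/T}\le h/\sqrt n\le\delta a$. So $\tn{\bO}_r\le3\delta^2\tn{\bX}_r+\delta a$. Together with $\tn{\bXi}_r\le h\sqrt{\kappa_r/n}$, this gives
\begin{equation}\label{eq:small}
\tn{\bX}_r\le2\Lambda,\qquad \tn{\bO}_r+\tn{o}\lesssim\delta\Lambda .
\end{equation}

\textbf{Step 1}: We show that $z$ and $\xi$ cannot cancel in $\hat x$, because $z$ varies slowly and $\xi$ quickly. Let $m=\lceil\delta^2/h\rceil$ and $P(w)=\frac1m\sum_{s=0}^{m-1}w^s$. We have $\E|\hat x^{(1)}|^2\le h^2S/n\le h^2T/n$. Hence, for $0\le s<m$,
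\[
\tn{z-w^s*z}\le hs\tn{\bX}_r+h\sqrt{s/n}+\sqrt{s/T}\,\big(\E|\hat x^{(1)}|^2\big)^{1/2}\le2\delta^2\Lambda+2\delta a .
\]
Thus $\tn{z-P*z}\lesssim\delta\Lambda$. For either value of $r$, the bound $\Gamma_r(\bU)\le H_r$ implies $\norm{\bu(w)}\le H_r/\sqrt n$ on the unit circle. Parseval's identity then gives $\tn{P*\xi}\le hH_r/\sqrt{nm}\le\delta a$. Apply $P$, which has gain one, to the second identity in \eqref{eq:dec}. We obtain
\begin{equation}\label{eq:zsmall}
\tn{z}\lesssim Q+\delta\Lambda .
\end{equation}
As $T\ge3t_r$, it follows from \eqref{eq:dec} that
\begin{equation}\label{eq:rho0}
h\rho_0(t_r)\lesssim\tn{\xi}\lesssim Q+\delta\Lambda .
\end{equation}

\textbf{Step 2}: We claim that
\begin{equation}\label{eq:rho}
h\bar\rho_r(t_r)\lesssim Q+\delta\Lambda .
\end{equation}
For the measure $\cE_2$ this follows from $h\bar\rho_2(t_2)\lesssim\tn{\bXi}_2\le\tn{\bX}_2+\tn{z}+\tn{\bO}_2$.

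For the measure $\cE_1$ we use the kink of $\varphi$. Let $k=\lfloor T/3\rfloor\ge t_r$, so that $T\le5k$. For $s>k$, the Gaussian variable $\Xi_i^{(s)}$ has standard deviation at least $h\rho_i(t_r)$. Therefore
\[
\E\varphi(\Xi_i^{(s)})=\tfrac14\E|\Xi_i^{(s)}|\ge\tfrac16h\rho_i(t_r).
\]
Since $\varphi$ is $1$-Lipschitz, for $k<t\le2k$ we get
\[
\E\big[z^{(t)}-z^{(t+k)}\big]=\frac hn\sum_{s=t}^{t+k-1}\sum_{i=1}^n\E\varphi(x_i^{(s)})
\ge\frac{h^2k}{6}\bar\rho_1(t_r)-hT\big(\tn{z}+\tn{\bO}_1\big).
\]
The average of the left side over these $t$ is at most $(T/k)\tn{z}$. Since $hk\ge1/5$, we conclude that $h\bar\rho_1(t_r)\lesssim\tn{z}+\tn{\bO}_r$. By \eqref{eq:small} and \eqref{eq:zsmall}, this proves \eqref{eq:rho} for $r=1$. It also proves it for $r=2$ and a transitive pair, where $\bar\rho_1=\bar\rho_2$.

Now $\kappa_r\le2\kappa_r(t_r)$ and $h/\sqrt n\le\delta a$. So \eqref{eq:rho0} and \eqref{eq:rho} give
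\begin{equation}\label{eq:kap}
h\sqrt{\kappa_r/n}\lesssim Q+\delta\Lambda .
\end{equation}

\textbf{Step 3}: Let $j=\lfloor1/(2h)\rfloor$, so that $1/(4h)\le j\le T/2$. For $1\le t\le T-j$,
\[
h\sum_{s=t}^{t+j-1}\bar\theta^{(s)}=z^{(t)}-z^{(t+j)}-\frac hn\sum_{s=t}^{t+j-1}\sum_{i=1}^n\varphi(x_i^{(s)}).
\]
The left side has variance $h^2j/n\ge a^2/4$, and there are at least $T/2$ such $t$. Taking norms and using \eqref{eq:dec} and \eqref{eq:small},
\[
a\lesssim\tn{z}+\tn{\bX}_r\lesssim\tn{z}+h\sqrt{\kappa_r/n}+\delta\Lambda .
\]
With \eqref{eq:zsmall} and \eqref{eq:kap}, we find $\Lambda\le C(Q+\delta\Lambda)$ for an absolute constant $C$. Choose $\delta\le1/(2C)$.

\subsection{Proof of Theorem \ref{thm:upper}}\label{pf:upper}

Apply $L$-smoothness to the recursion of Lemma \ref{l:dev}. With $h\le1$ and the identity $-2\langle g,g+b\rangle=\norm{b}^2-\norm{g}^2-\norm{g+b}^2$, this gives
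\[
\E f(z^{(t+1)})\le\E f(z^{(t)})-\frac\eta2\E\norm{\nabla f(z^{(t)})}^2+\frac\eta2\E\norm{b^{(t)}}^2+\frac{L\eta^2\sigma^2}{2n}.
\]
Since $\norm{\nabla f(x^{(0)})}^2\le2L\Delta$, smoothness and \eqref{eq:start} give $\E f(z^{(1)})-\inf f\le2\Delta+\varsigma/L$. Summing over $1\le t\le T$, we obtain
\[
A_1^2\le A_4^2+\tn{b}^2,\qquad\text{where } A_4^2:=\frac{4L\Delta+2\varsigma}{hT}+\frac{h\sigma^2}{n}.
\]
By Lemma \ref{l:dev}, $A_1\le A_4+2A_0+A_1/2$. Hence $A_1+A_2+A_3\lesssim A_0+A_4$.

By \eqref{eq:rep}, \eqref{eq:z} and \eqref{eq:split}, $\hat x-z=-\eta\,\bu*(\bTh+\bD+\bPsi)$. Therefore
\[
\tn{\nabla f(\hat x)}\le A_1+h\sigma\sqrt{\kappa_r/n}+\tfrac18(A_2+A_3).
\]
For $r=2$ we also have $\frac1n\sum_i\tn{\nabla f(x_i)}^2\le(A_1+A_2)^2$. The index $t=0$ contributes at most $2F_0/T$. Thus $\cE_r\lesssim A_0^2+A_4^2+F_0/T$, which gives \eqref{eq:upper} because $1\le H_r\le1/h$. Finally, \eqref{eq:tuned} follows from \eqref{eq:tune} and $hS\sigma^2/T\le h\sigma^2/n$.

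\subsection{Proof of Theorem \ref{thm:ds}}\label{pf:thmds}

Write $\kappa=\kappa_2$. The upper bound follows from Corollary \ref{co:tr} and Lemma \ref{l:ds}(i). We prove the lower bound for $\cE_2$, and at the same time for $\cE_1$ when $\bW$ is transitive. We choose two large constants depending only on $\alpha$, first $M$ and then $\tau_\alpha$.

\textbf{Case 1}: $\kappa\ge M\tau$. By Lemma \ref{l:ds}(i), both $H_2$ and $\sqrt{T_2/n}$ are $\lesssim\kappa/\sqrt M$. For large $M$, Corollary \ref{co:tr} applies.

\textbf{Case 2}: $\kappa<M\tau$ and $\tau\le\tau_\alpha$. For $f_i(x)=x^2/2$ and $x^{(0)}=\sqrt2$, the index $t=0$ alone gives $\cE_1\ge1/T$. Hence $\cT_1(\alpha)\ge n/\alpha^2\gtrsim_\alpha n\kappa^2$.

\textbf{Case 3}: $\kappa<M\tau$ and $\tau>\tau_\alpha$. Let $\nu\in(0,1/2)$ be a small constant depending only on $\alpha$. By Lemma \ref{l:ds}(ii), we can apply Lemma \ref{l:set} with $\epsilon=C\sqrt M/\tau$ for an absolute constant $C$. Then $\delta\asymp_\alpha1/\tau$, and we take $\tau_\alpha$ so large that $\delta\le\nu^2$. Let $\Omega$ be the resulting set, and put
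\[
w_0=1-\delta,\qquad h_0=\delta/w_0,\qquad T=\lceil\nu^2n/\delta^2\rceil .
\]
Then $h_0\bK(w_0)=\bQ$ and $T\asymp_\alpha n\tau^2\asymp_\alpha n\kappa^2$. For large $\tau_\alpha$, Lemma \ref{l:ds}(i) gives $T\ge\max\{nS,H_2\}$. We show that for every stepsize the worst-case error is
\begin{equation}\label{eq:goal}
\gtrsim\frac{\delta}{\nu^2n}\asymp\frac{1}{\nu\sqrt{nT}} .
\end{equation}
For small $\nu$ this exceeds $\alpha/\sqrt{nT}$, which completes the proof.

If $h\le3h_0$, then \eqref{eq:goal} follows from Lemma \ref{l:slow}. Otherwise let $\ell=h_0/\eta\le L/3$, and let $\bA=\operatorname{diag}(a_i)$ with
\begin{equation}\label{eq:A}
a_i=-1\quad(i\in\Omega),\qquad a_i=3\quad(i\notin\Omega).
\end{equation}
The mean of the $a_i$ is at least $1$. Take $f_i(x)=\ell a_ix^2/2$, $x^{(0)}=0$ and standard normal noise. By \eqref{eq:rep}, $\ell\bX$ equals $-\bM*\bTh$ plus a function of $\bTh^{(0)}$, where $\bM=h_0\bK(\bI+h_0\bA\bK)^{-1}$ as a formal power series.

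Let $y=\one_\Omega/\norm{\one_\Omega}$. Put $c=y$ for the measure $\cE_2$, and $c=\one/\sqrt n$ for the measure $\cE_1$ with transitive $\bW$. In both cases
\[
c^\T\bQ y\ge\tfrac25,\qquad \norm{(\bI+\bA\bQ)y}=\norm{\bA(\bQ y-y)}\le3\nu .
\]
Let $k=\lfloor T/2\rfloor$ and $m^2=\sum_{s\le k}\norm{c^\T\bM_s}^2$. The error is at least
\begin{equation}\label{eq:m}
\frac1{n(T+1)}\sum_{t=k+1}^T\E\big(c^\T\ell\bX^{(t)}\big)^2\ge\frac{m^2}{4n}.
\end{equation}
To bound $m$, put $q(w)=\sum_{s\le k}c^\T\bM_sw^s$. By Cauchy--Schwarz, $\norm{q(w_0)}\le m/\sqrt\delta$. The series
\[
h_0c^\T\bK-q\,(\bI+h_0\bA\bK)
\]
has no terms of degree at most $k$. Since $\norm{\bK_t}_2\le2t$ and $h_0\le1$, its coefficient of degree $t>k$ has norm at most $2t(1+3\sqrt k\,m)\le6t^2(1+m)$. Evaluate the series at $w_0$ and apply it to $y$. This gives
\[
\frac25\le\frac{3\nu m}{\sqrt\delta}+6(1+m)\sum_{t\ge\nu^2/\delta^2}t^2e^{-\delta t}.
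\]
For fixed $\nu$ the last sum tends to zero with $\delta$, so it is at most $1/30$ when $\tau_\alpha$ is large. As $\nu/\sqrt\delta\ge1$, we obtain $m\ge\sqrt\delta/(20\nu)$. With \eqref{eq:m}, this proves \eqref{eq:goal}.

\subsection{Proof of Theorem \ref{thm:sym}}\label{pf:sym}

The formula for $\kappa_2$ is Lemma \ref{l:ds}(iii). For $|w|=1$ we have $|1-\lambda w|\ge1-|\lambda|$, and $|1-w|\le2|1-\lambda w|$ if $0\le\lambda<1$. Diagonalizing $\bW$ gives $H_2+S\lesssim\chi$, so \eqref{eq:tuned} is the upper bound. If $H_2L\Delta/T\le\cB_2$, Theorem \ref{thm:lower}(ii) gives the lower bound $\cB_2$. Otherwise $\cB_2\lesssim\chi L\Delta/T$. It therefore remains to show that
\begin{equation}\label{eq:third}
\cE_1^*(T)\gtrsim\chi L\Delta/T\qquad(T\ge T_\bW).
\end{equation}
If $\chi$ is below a large absolute constant, this follows from the index $t=0$ for $f_i(x)=Lx^2/2$ and $x^{(0)}=\sqrt{2\Delta/L}$. So assume that $\chi$ is large.

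\textbf{Step 1}: We find $0<h_0\lesssim1/\chi$, a matrix $\bA=\operatorname{diag}(a_i)$ with $|a_i|\le3$ and mean $\bar a\ge1$, and a vector $c\perp\one$, such that the rational function $\bZ(w)$ defined by
\begin{equation}\label{eq:pole}
(\bI+h_0\bK\bA)\bZ=-h_0w\bW(\bI-w\bW)^{-2}c
\end{equation}
has a pole $w_1$ with $0<|w_1|<1$.

Suppose first that $(1+\lambda_n)^{-2}\ge\chi/2$, and write $\lambda=\lambda_n$. Take $\bA=\bI$ and $h_0=(1+\lambda)^2/\lambda^2$, and let $c$ be an eigenvector for $\lambda$. Then
\[
\bZ(w)=\frac{-h_0\lambda w\,c}{(1-\lambda w)^2+(1+\lambda)^2w(1-w)} .
\]
The denominator is positive at $0$ and negative at $-1$, so there is a pole in between.

Suppose instead that $1-\lambda_2\le2/\chi$. Apply Lemma \ref{l:set} with $\epsilon=1-\lambda_2$ and $\nu=1/10$. Take $\bA$ as in \eqref{eq:A} and $h_0=2\delta/(1-\delta)$. For $w\in[0,1)$ the matrix $\bK(w)$ is positive semidefinite. The symmetric matrix $\bI+h_0\bK^{1/2}\bA\bK^{1/2}$ equals $\bI$ at $w=0$. At $w=1-\delta$, its quadratic form on $\bQ^{1/2}\one_\Omega$ is
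\[
\one_\Omega^\T\bQ\one_\Omega+2(\bQ\one_\Omega)^\T\bA(\bQ\one_\Omega)\le\big(1-2(1-\nu)^2+6\nu^2\big)|\Omega|<0 .
\]
So it is singular at some $w_1\in(0,1)$, and there is $y\ne0$ with $y=-h_0\bA\bK(w_1)y$.

Put $v=\bW(\bI-w_1\bW)^{-2}y$. If $v=s\one$, then $\one^\T y=(1-w_1)^2sn$ and also $y=-h_0w_1(1-w_1)s\bA\one$. Since $\bar a>0$, these force $s=0$ and $y=0$. Hence $v$ is not a multiple of $\one$, and $c=v-\bJ v$ has $v^\T c\ne0$. If $\bZ$ were analytic at $w_1$, multiplying \eqref{eq:pole} by $y^\T$ would give $0=-h_0w_1v^\T c$. So $w_1$ is a pole.

\textbf{Step 2}: We make the instability visible in the average. Let the entry $Z_j$ have a pole at $w_1$, and scale $c$ so that $\norm{c}^2=nL\Delta$. For $h\ge4h_0$, let $\ell=h_0/\eta\le L/4$ and $0<\varepsilon\le1/2$. Run S-PP from the origin with exact gradients of
\[
f_i(x,x')=c_ix+\ell\big(\tfrac12a_ix^2+\tfrac12x'^2+\varepsilon\,1_{\{i=j\}}\,xx'\big).
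\]
These functions are $L$-smooth, $F_0=L\Delta$, and $f$ is $(\ell/2)$-strongly convex with its minimum at the origin.

Let $\bZ_\varepsilon,\bZ'_\varepsilon$ be the generating functions of the two columns of $\ell\bX$. By \eqref{eq:rep},
\begin{align*}
(\bI+h_0\bK\bA)\bZ_\varepsilon+\varepsilon h_0\bK e_je_j^\T\bZ'_\varepsilon&=-h_0w\bW(\bI-w\bW)^{-2}c,\\
(\bI+h_0\bK)\bZ'_\varepsilon+\varepsilon h_0\bK e_je_j^\T\bZ_\varepsilon&=0 .
\end{align*}
As $\varepsilon\to0$, $\bZ_\varepsilon\to\bZ$ uniformly on a small circle around $w_1$. Some integral $\oint(w-w_1)^kZ_j\,dw$ with $k\ge0$ is nonzero. So, by Cauchy's theorem, $Z_{\varepsilon,j}$ has a pole inside the circle for a small $\varepsilon$ depending only on $\bW$. Averaging the second equation gives
\[
\frac1n\one^\T\bZ'_\varepsilon=-\frac\varepsilon n\,\frac{h_0w}{1-(1-h_0)w}\,Z_{\varepsilon,j},
\]
which has the same pole. The coefficients of a rational function with a pole in the open unit disc have partial sums of squares that grow exponentially. Here the coefficients are $\sqrt{L\Delta}$ times numbers that depend only on $\bW$. Hence $\cE_1\ge L\Delta$ for all $T\ge T_\bW$ and all $h\ge4h_0$. For $h<4h_0$ we use Lemma \ref{l:slow}. Taking also $T_\bW\ge\max\{\chi,T_2\}$ proves \eqref{eq:third}.

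\subsection{Proof of Corollary \ref{co:tree}}\label{pf:tree}

Here $\bpi_\bR=\bpi_\bC=e_1$ and $\pi=1$. Let $d_i$ and $d'_j$ be the depths in the two trees. Row $i$ of $\tR^a$ is $(e_{p_\bR^a(i)}-e_1)^\T$, and column $j$ of $\tC^b$ is $e_{p_\bC^b(j)}-e_1$. With $s_k(w)=\sum_{1\le a<k}w^a$, we obtain
\[
n\bU_{ij}=-s_{d'_j},\qquad n\bV_{ij}=-s_{d_i},\qquad n\bB_{ij}=w^{-1}s_{d_i}s_{d'_j}+m_{ij}.
\]
Here $m_{ij}(w)=\sum w^{a+b-1}$, summed over the pairs $a,b\ge1$ with $p_\bR^a(i)=p_\bC^b(j)\ne1$. There are at most $d$ such pairs.

On the unit circle, $|s_k|\le d$, $|(1-w)s_k|\le2$ and $|m_{ij}|\le d$. Hence $H_r\le4d$ and $|\bE_{ij}|\le6d/n$, and Parseval's identity gives $\kappa_r\lesssim d^2$. Also $\bE$ has degree at most $2d$, so $t_r\le2d$. Since $\norm{\tR^t}_F^2\le2n$ and $\tR^d=0$, we have $nS\le3d$. Corollary \ref{co:tr} now gives (i).

All coefficients of $n\bE_{ij}-(1-w)m_{ij}$ have modulus at most $4$. On the directed ring, $m_{ij}=(i-j-1)w^{i-j-1}$ for $2\le j<i$. So for large $n$ and $i\ge n/2$,
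\[
\rho_i(\infty)^2\ge n^{-2}\sum_{2\le j<i}(i-j-5)_+^2\gtrsim n .
\]
Thus $\kappa_r\asymp n^2$, while $H_r,T_r\lesssim n$. Corollary \ref{co:tr} gives (ii).

If the trees coincide, each pair $(a,b)$ in $m_{ij}$ satisfies $d_i-a=d_j-b$, so the exponents are distinct. The coefficients of $n\bE_{ij}$ and $n\bU_{ij}$ are then bounded by an absolute constant, and $\kappa_2\lesssim d$. The middle term of \eqref{eq:tuned} equals
\[
\Big(\sqrt{L\Delta\sigma^2/(nT)}\Big)^{2/3}\big(\kappa_2L\Delta/T\big)^{1/3},
\]
and Young's inequality gives (iii).

\subsection{Proof of Proposition \ref{pr:gap}}\label{pf:gap}

Put $\epsilon=1/n$ and $\lambda=1-\epsilon^2$. Both matrices are doubly stochastic, $\bU=\bV=0$, and
\[
\bE(w)=(1-w)\bB(w)=k(w)vv^\T,\qquad k(w)=\frac{\epsilon\lambda w(1-w)}{(1+\epsilon w)(1+\lambda w)} .
\]
Hence $\kappa_2\le1+16\epsilon^2/(1-\lambda^2)\le17$, $S\asymp1$, and $H_2\asymp|k(-1)|\asymp n$. Corollary \ref{co:tr} gives $\cT_2(\alpha)\lesssim n^3$.

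For the lower bound, fix a small $\nu>0$ depending only on $\alpha$. Put $T=\lceil\nu^2n^3\rceil$ and $h_0=\epsilon(1-\epsilon\lambda)/\lambda^2\asymp1/n$, and let $n$ be large. If $h\le h_0$, Lemma \ref{l:slow} gives an error $\gtrsim n/T\asymp\nu^{-1}(nT)^{-1/2}$.

If $h>h_0$, take $f_i(x)=\ell x^2/2$ with $\ell=h_0/\eta$, $x^{(0)}=0$ and standard normal noise. Then $\ell v^\T\bX$ equals $-m*(v^\T\bTh)$ plus a function of $\bTh^{(0)}$, where
\[
m(w)=\frac{h_0k}{1+h_0k}=\frac{h_0\epsilon\lambda\,w(1-w)}{(1+w/\lambda)(1+bw)},\qquad b=\epsilon\lambda^2(1-h_0)\in(0,1).
\]
Multiplying by $1+bw$ shows that $|m_t|+|m_{t-1}|\gtrsim\epsilon^2\lambda^{-t}$ for $t\ge1$. Therefore
\[
\cE_2\ge\frac{m_{T-1}^2+m_{T-2}^2}{n(T+1)}\gtrsim n^{-8}e^{2\nu^2n}.
\]
In both cases the error exceeds $\alpha/\sqrt{nT}$ by a fixed factor, so $\cT_2(\alpha)>T$.

\begin{thebibliography}{99}

\bibitem{acs} {\sc S.~A. Alghunaim, H.~Cai, and A.~H. Sayed}, {\em On the spectral dependence of decentralized stochastic gradient tracking}, arXiv:2611.07958, (2026).

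\bibitem{alghunaim2022} {\sc S.~A. Alghunaim and K.~Yuan}, {\em A unified and refined convergence analysis for non-convex decentralized learning}, IEEE Transactions on Signal Processing, 70 (2022), pp.~3264--3279.

\bibitem{glasgow} {\sc M.~Glasgow, H.~Yuan, and T.~Ma}, {\em Sharp bounds for federated averaging (local SGD) and continuous perspective}, in International Conference on Artificial Intelligence and Statistics, 2022.

\bibitem{koloskova} {\sc A.~Koloskova, T.~Lin, and S.~U. Stich}, {\em An improved analysis of gradient tracking for decentralized machine learning}, Advances in Neural Information Processing Systems, 34 (2021), pp.~11422--11435.

\bibitem{levin} {\sc D.~A. Levin and Y.~Peres}, {\em Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.

\bibitem{liang} {\sc L.~Liang, G.~Luo, and K.~Yuan}, {\em On the linear speedup of the Push-Pull method for decentralized optimization over digraphs}, arXiv:2506.18075, (2025).

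\bibitem{lu} {\sc Y.~Lu and C.~De~Sa}, {\em Optimal complexity in decentralized training}, in International Conference on Machine Learning, 2021.

\bibitem{nedic2017} {\sc A.~Nedi\'c, A.~Olshevsky, and W.~Shi}, {\em Achieving geometric convergence for distributed optimization over time-varying graphs}, SIAM Journal on Optimization, 27 (2017), pp.~2597--2633.

\bibitem{pu2021sharp} {\sc S.~Pu, A.~Olshevsky, and I.~C. Paschalidis}, {\em A sharp estimate on the transient time of distributed stochastic gradient descent}, IEEE Transactions on Automatic Control, 67 (2022), pp.~5900--5915.

\bibitem{pu2020push} {\sc S.~Pu, W.~Shi, J.~Xu, and A.~Nedi\'c}, {\em Push--pull gradient methods for distributed optimization in networks}, IEEE Transactions on Automatic Control, 66 (2021), pp.~1--16.

\bibitem{takezawa} {\sc Y.~Takezawa, A.~Koloskova, and S.~U. Stich}, {\em Improved convergence analysis of topology dependence in decentralized SGD}, arXiv:2606.09154, (2026).

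\bibitem{wang} {\sc F.~Wang, Y.~He, S.~Alghunaim, and K.~Yuan}, {\em On the limits of stochastic Push-Pull over time-varying digraphs}, arXiv:2610.32422, (2026).

\bibitem{woodworth} {\sc B.~Woodworth, K.~K. Patel, S.~U. Stich, Z.~Dai, B.~Bullins, H.~B. McMahan, O.~Shamir, and N.~Srebro}, {\em Is local SGD better than minibatch SGD?}, in International Conference on Machine Learning, 2020.

\bibitem{xin2018} {\sc R.~Xin and U.~A. Khan}, {\em A linear algorithm for optimization over directed graphs with geometric convergence}, IEEE Control Systems Letters, 2 (2018), pp.~315--320.

\bibitem{xin2021} {\sc R.~Xin, U.~A. Khan, and S.~Kar}, {\em An improved convergence analysis for decentralized online stochastic non-convex optimization}, IEEE Transactions on Signal Processing, 69 (2021), pp.~1842--1858.

\bibitem{youputree} {\sc R.~You and S.~Pu}, {\em Distributed learning over arbitrary topology: Linear speed-up with polynomial transient time}, arXiv:2503.16123, (2025).

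\bibitem{youpu} {\sc R.~You and S.~Pu}, {\em Stochastic Push-Pull for decentralized nonconvex optimization}, arXiv:2506.07021, (2025). Statement numbers and comparisons refer to the June 2025 version.

\end{thebibliography}

\end{document}
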